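\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}{Remark}

\title{The exact range of the mild Kolmogorov equation for semilinear SDEs driven by isotropic stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Semilinear SDEs in $\R^N$ driven by an isotropic $2\alpha$--stable process are considered, with a bounded nonlinearity that is $\beta$--H\"older in space. For $\alpha>\frac12$ and nonlinearities of class $C^3$, Bondi identified their transition semigroup with the unique solution of a mild Kolmogorov equation. This identification is shown to hold for all $\beta$--H\"older nonlinearities if and only if $2\alpha+\beta>1$. The main point is the critical line $2\alpha+\beta=1$. At each point of this line a drift is constructed, independent of time when $N\ge2$, for which two strong solutions have different laws. In particular, uniqueness in law fails for Cauchy noise with a bounded drift. For time--independent drifts in dimension one the opposite is proved: pathwise uniqueness holds on the whole critical line, whatever the size of the drift. This answers a question of Zhao in every dimension.
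\end{abstract}
\maketitle

\section{Introduction}
The object of this paper is the semilinear stochastic differential equation (SDE) in $\R^N$
\begin{equation}\label{sde}
dX_t=\left(AX_t+B_0(t,X_t)\right)dt+\sqrt Q\,dW_{L_t},\quad t\in[s,T],\qquad X_s=x.
\end{equation}
The Brownian motion $W$ and the $\alpha$--stable subordinator $L$ are independent, and $\alpha\in(0,1)$. Thus $W_L$ is isotropic and $2\alpha$--stable. We take $A=-\mathrm{diag}[\lambda_1,\dots,\lambda_N]$ with $\lambda_k\ge0$, so that $A=0$ is allowed, and $Q$ diagonal and positive--definite. The field $B_0$ is bounded, Borel, and $\beta$--H\"older in space uniformly in time, where $\beta\in[0,1)$. For $\beta=0$ no regularity is required.

If \eqref{sde} is well posed in law, its transition semigroup $P_{s,t}\phi(x)=\E[\phi(X_t)]$ is expected to solve the \emph{Kolmogorov backward equation in mild form}
\begin{equation}\label{mild}
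u_s(x)=R^f_{s,t}\phi(x)+\int_s^tR^f_{s,r}\big(\langle B_0(r,\cdot)-f(r),\nabla u_r\rangle\big)(x)\,dr,\quad s\in[0,t),\ x\in\R^N.
\end{equation}
Here $R^f$ is the Ornstein--Uhlenbeck (OU) semigroup obtained on replacing $B_0$ by a \emph{time--shift} $f(t)$. The main theorem of Bondi \cite[Theorem 3]{Bo} states that $P_{s,t}\phi$ is the unique solution of \eqref{mild}, for every bounded Borel $\phi$, provided that $\alpha>\frac12$ and $B_0$ has three bounded spatial derivatives. We determine all the pairs $(\alpha,\beta)$ for which this conclusion holds.

Tanaka, Tsuchiya and Watanabe \cite{TTW} showed that uniqueness in law can fail when $2\alpha+\beta<1$. It holds when $2\alpha+\beta>1$: see \cite{Ko,CW,Jin} for $\beta=0$ and \cite{Ku,CZZ} for $\beta>0$. Schauder and heat kernel estimates above this threshold are proved in \cite{CMP1,MZ}. On the \emph{critical line} $2\alpha+\beta=1$ the scaling of the noise preserves the H\"older seminorm of the drift, and the known results in general dimension are perturbative. For $\alpha=\frac12$, uniqueness holds for continuous autonomous drifts \cite{TTW,Ko,CMP2}. For $\alpha<\frac12$, Zhao \cite{Zh} proved it for autonomous drifts with small local seminorm. He asked, in \cite[Remark 1.4]{Zh}, whether it can fail for some drift in $C^{1-2\alpha}(\R^N)$. To our knowledge this question has remained open. The recent counterexamples of Hess-Childs and Rowan \cite{HR} concern a different problem, namely pathwise uniqueness for continuous noises away from the endpoint.

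We prove three results.
\begin{itemize}
\item If $2\alpha+\beta>1$, then Bondi's conclusion holds, for all bounded Borel data (Theorem \ref{connection}).
\item If $2\alpha+\beta=1$, then uniqueness in law fails for some $B_0$, in every dimension. For $N\ge2$ the field can be taken independent of time (Theorem \ref{counter}).
\item If $2\alpha+\beta=1$, $N=1$ and $B_0$ is independent of time, then pathwise uniqueness always holds (Theorem~\ref{oned}).
\end{itemize}
The answer to Zhao's question is therefore yes for $N\ge2$ and no for $N=1$.

The last two theorems are the main novelty. The uniqueness in law and the gradient bound contained in the first one are known from the papers quoted above; we give a short proof which also yields \eqref{mild}. The case $\alpha=\frac12$ of Theorem \ref{oned} is closely related to oblique reflection in the plane \cite{Ts,BCMR}, and we claim no priority for that case. We do not determine the smallest size of a critical drift that destroys uniqueness. Nor do we claim that the iteration scheme of \cite{Bo} converges when $\alpha\le\frac12$.

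The counterexample is a hierarchy of symmetric ratchets. Each of them amplifies the bias produced by the smaller ones, and errors caused by the noise are corrected by a majority vote, as in von Neumann's reliable circuits \cite{vN}. The outcome is an analogue, for drifts, of Nadirashvili's example for diffusion coefficients \cite{Na}. The one--dimensional theorem rests on a bound for the product of a forward and a backward solution in which the drift cancels out. This bound uses the positivity of the three--point symmetrization of the signed Riesz kernel, due to Prat \cite{Pr}. We combine it with Krylov's regularization of resolvent measures (see \cite[Section 4]{CMP2}) and a commutator argument in the spirit of DiPerna and Lions \cite{DL}.

Section \ref{pre} collects the estimates for the OU semigroup that give a meaning to \eqref{mild}. Section \ref{above} treats the region above the critical line. Section \ref{loss} builds the counterexample, first for a deterministic noise and then for the random one. Section \ref{one} deals with dimension one and ends with the complete classification (Corollary \ref{range}). The proof of Lemma \ref{res} is in \ref{app}.

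\textbf{Notation:} For $\beta\in[0,1)$, $\cC^\beta$ is the space of bounded Borel maps $g$ such that $[g]_\beta=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\beta$ is finite. The space $\cC^\beta_T$ consists of the Borel fields $B_0$ with $\sup_{t\le T}(\norm{B_0(t,\cdot)}_\infty+[B_0(t,\cdot)]_\beta)\le M$ for some $M<\infty$. We write $\Xi=\sqrt Q\,W_L$, $\gamma=1/(2\alpha)$ and $q=\gamma(1-\beta)$. Then $2\alpha+\beta>1$ means $q<1$. Unless otherwise stated, constants $C$ depend only on $\alpha,\beta,N,A,Q,T,M$ and the law of $L$.

\section{Preliminaries and the mild equation}\label{pre}
A weak solution of \eqref{sde} is an adapted c\`adl\`ag process on a filtered space carrying a copy of $\Xi$ whose increments are independent of the past. The SDE is \emph{well posed in law} if, for every $(s,x)$, a weak solution exists and its law is unique.

Existence will come from the standard Skorokhod--Krylov argument (see \cite[Section 2.6]{Kr}). If $B_0^n$ are spatial mollifications of $B_0$, the corresponding solutions are tight. Every limit point solves \eqref{sde} if $B_0$ is continuous in space. The same is true for Borel $B_0$ if the occupation measures of the approximations are uniformly absolutely continuous on compact sets.

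For a bounded Borel $f\colon[0,T]\to\R^N$, the OU process is
\[
Z^{s,x}_r=\theta_r+\int_s^re^{(r-v)A}d\Xi_v,\qquad \theta_r=e^{(r-s)A}x+\int_s^re^{(r-v)A}f(v)\,dv .
\]
Hence $R^f_{s,r}\psi(x)=\int\psi(y)p_{r-s}(y-\theta_r)\,dy$, with a density $p_h$ that does not depend on $f$. Given $L$, the stochastic convolution is Gaussian, with covariance comparable to $(L_r-L_s)\mathrm{Id}$. Since $L_h$ has the law of $h^{1/\alpha}L_1$ and $L_1$ has all negative moments,
\begin{equation}\label{ker}
\int|\nabla p_h(y)|\,dy\le Ch^{-\gamma},\qquad\int|\nabla p_h(y)|\,|y|^\beta dy\le Ch^{-q},\qquad 0<h\le T.
\end{equation}
The time--shift \emph{frozen at} $(s,x)$ is defined as follows. If $\beta=0$, it is $f=0$. If $\beta>0$, it is $f(r)=B_0(r,\theta_r)$ on $[s,T]$, where $\theta$ is a Peano solution of $\theta'=A\theta+B_0(r,\theta)$, $\theta_s=x$. In both cases
\begin{equation}\label{frozen}
|f|\le M,\qquad |B_0(r,y)-f(r)|\le M|y-\theta_r|^\beta\quad(r\ge s,\ y\ne\theta_r).
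\end{equation}
This is the shift used for the simulations in \cite{Bo}. Freezing along the flow is also the basic device of \cite{Ku,CMP1,MZ}.

We look for solutions of \eqref{mild} in the space $\Lambda_t$ of Borel functions $u$ on $[0,t)\times\R^N$ with $u_s\in C^1_b$ and
\[
\norm u_t=\sup_{s<t}\big(\norm{u_s}_\infty+(t-s)^\gamma\norm{\nabla u_s}_\infty\big)<\infty .
\]
For $\alpha>\frac12$ this gives the same solutions as the space $\Lambda_1^\gamma$ of \cite{Bo}. For $\alpha\le\frac12$ the gradient bound is not integrable in time, and the next lemma is needed.

\begin{lemma}\label{integrand}
Let $B_0\in\cC^\beta_T$, $u\in\Lambda_t$ and $g_r=\langle B_0(r,\cdot)-f(r),\nabla u_r\rangle$. For $0\le s<r<t$,
\begin{equation}\label{est0}
|R^f_{s,r}g_r(x)|\le C\norm u_t\Big[\min\{r-s,t-r\}^{-q}+(r-s)^{-\gamma}|B_0(r,\theta_r)-f(r)|\Big].
\end{equation}
If $f$ is frozen at $(s,x)$, then the second summand can be dropped, and
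\begin{equation}\label{est1}
|\nabla R^f_{s,r}g_r(x)|\le C(r-s)^{-q}\norm{\nabla u_r}_\infty .
\end{equation}
\end{lemma}
\begin{proof}
Put $B=B_0(r,\cdot)-f(r)$, $p=p_{r-s}(\cdot-\theta_r)$ and $\epsilon=\min\{r-s,t-r\}^\gamma$. Let $B_\epsilon$ be a mollification of $B$ at scale $\epsilon$. Then $|B-B_\epsilon|\le C\epsilon^\beta$, $|\mathrm{div}B_\epsilon|\le C\epsilon^{\beta-1}$ and $|B_\epsilon(y)|\le|B(\theta_r)|+C(|y-\theta_r|^\beta+\epsilon^\beta)$. Integration by parts gives
\[
R^f_{s,r}g_r(x)=\int p\,\langle B-B_\epsilon,\nabla u_r\rangle-\int p\,u_r\,\mathrm{div}B_\epsilon-\int u_r\langle\nabla p,B_\epsilon\rangle ,
\]
and \eqref{est0} follows from \eqref{ker}. For frozen $f$, either $B(\theta_r)=0$, or $\beta=0$ and $\gamma=q$. Finally, \eqref{est1} follows from \eqref{ker} and \eqref{frozen}.
\end{proof}

We use \eqref{est0} for $r\ge(s+t)/2$ and the trivial bound for smaller $r$. This shows that the integrand in \eqref{mild} is at most $C'\norm u_t(t-r)^{-q}$, with $C'$ depending also on $t-s$ and $\norm f_\infty$. So the integral converges absolutely, uniformly in $x$, when $q<1$.

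\begin{lemma}\label{duh}
Let $c$ be bounded and progressively measurable, and let $dY_v=(AY_v+c_v)dv+d\Xi_v$, $Y_s=x$. For $\psi\in C_b^1$ and $r\in(s,T]$,
\begin{equation}\label{D}
\E\psi(Y_r)=R^f_{s,r}\psi(x)+\E\int_s^r\langle c_v-f(v),\nabla R^f_{v,r}\psi(Y_v)\rangle\,dv .
\end{equation}
If $\gamma<1$, this holds for all bounded Borel $\psi$.
\end{lemma}
\begin{proof}
The process $V_v=e^{(r-v)A}Y_v+\int_v^re^{(r-w)A}(f(w)dw+d\Xi_w)$ goes from $V_s=Z_r^{s,x}$ to $V_r=Y_r$. It is absolutely continuous, with derivative $e^{(r-v)A}(c_v-f(v))$. Apply the chain rule to $\psi(V_v)$ and condition on the past at time $v$. The last assertion follows from \eqref{ker} and the monotone class theorem.
\end{proof}

\section{The transition semigroup above the critical line}\label{above}
\begin{theorem}\label{connection}
Let $\alpha\in(0,1)$ and $\beta\in[0,1)$ satisfy $2\alpha+\beta>1$. Let $B_0\in\cC^\beta_T$, and let $f$ be bounded and Borel. Then \eqref{sde} is well posed in law. For every bounded Borel $\phi$ and $0<t\le T$, the function $(s,x)\mapsto P_{s,t}\phi(x)$ is the unique solution of \eqref{mild} in $\Lambda_t$.
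\end{theorem}

We assume $q<1$ throughout this section and begin with a verification result.

\begin{lemma}\label{verif}
If $\phi$ is bounded and Lipschitz and $u\in\Lambda_t$ solves \eqref{mild}, then $u_s(x)=\E\phi(X_t)$ for every weak solution $X$ starting from $(s,x)$.
\end{lemma}
\begin{proof}
Fix $t'\in(s,t)$. The Chapman--Kolmogorov equations give
\begin{equation}\label{short}
u_v=R^f_{v,t'}u_{t'}+\int_v^{t'}R^f_{v,r}g_r\,dr,\quad v\le t'.
\end{equation}
We claim that every process $Y$ as in Lemma \ref{duh} satisfies
\begin{equation}\label{ident}
\E u_{t'}(Y_{t'})=u_s(x)+\E\int_s^{t'}\langle c_r-B_0(r,Y_r),\nabla u_r(Y_r)\rangle\,dr .
\end{equation}
If $\gamma<1$, apply \eqref{D} to $u_{t'}$ and to each $g_r$, and use Fubini's theorem and \eqref{short}. If $\gamma\ge1$, then $\beta>0$ and $g_r$ is continuous. For a mollifier $\eta$, replace $u_r$ by $\int u_r(\cdot-\epsilon e^{rA}y)\eta(y)dy$, and likewise $g_r$. These smooth functions still satisfy \eqref{short}. Apply the same computation to them and let $\epsilon\to0$. This proves \eqref{ident}.

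Taking $c=\tilde f$ deterministic in \eqref{ident} shows that \eqref{short} holds with any other time--shift $\tilde f$. Moreover,
\[
R^{\tilde f}_{s,t'}u_{t'}(x)=R^f_{s,t'}u_{t'}\Big(x+\int_s^{t'}e^{(s-v)A}(\tilde f-f)(v)\,dv\Big).
\]
As $t'\uparrow t$, the functions $R^f_{s,t'}u_{t'}$ are equi--Lipschitz and converge to $R^f_{s,t}\phi$, by \eqref{mild} and \eqref{short}. Hence $u$ solves \eqref{mild} for every time--shift.

With $f$ frozen at $(t',y)$, Lemma \ref{integrand} now gives $|u_{t'}(y)-R^f_{t',t}\phi(y)|\le C\norm u_t(t-t')^{1-q}$. Thus $u_{t'}\to\phi$ locally uniformly. Take $Y=X$ in \eqref{ident} and let $t'\uparrow t$.
\end{proof}

\begin{lemma}\label{smooth}
Suppose in addition that $B_0$ has bounded spatial derivatives of every order. Let $\phi\in C_b^2$ with $|\phi|\le1$. Then $u_s=P_{s,t}\phi$ solves \eqref{mild}, and for $0<h\le(t-s)/2$,
\begin{equation}\label{adm}
\norm u_t\le C,\qquad|\nabla u_s(x)-\nabla u_s(x')|\le C(t-s)^{-\gamma}\big(h^{-\gamma}|x-x'|+h^{1-q}\big).
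\end{equation}
The constant $C$ does not depend on the derivatives of $B_0$ or $\phi$.
\end{lemma}
\begin{proof}
After subtracting the noise, \eqref{sde} is an ODE. Its flow $X^{r,y}_t$ is smooth in $y$, with deterministic bounds on the derivatives, so $u_s$ is bounded in $C_b^2$. The path $r\mapsto\phi(X_t^{r,Z_r^{s,x}})$ is absolutely continuous. Its derivative is $-\langle B_0(r,y)-f(r),\nabla_y[\phi(X_t^{r,y})]\rangle$ at $y=Z^{s,x}_r$. Taking expectations gives \eqref{mild} for every $f$.

Differentiate \eqref{short} with $t'=s+h$ and with $f$ frozen at $(s,x)$. By \eqref{est1},
\begin{equation}\label{grad}
|\nabla u_s(x)-V(\theta_{s+h})|\le C\int_s^{s+h}(r-s)^{-q}\norm{\nabla u_r}_\infty dr,\qquad V(y)=e^{hA}\int p_h(z)\nabla u_{s+h}(y+z)\,dz .
\end{equation}
By \eqref{ker}, $|V|\le Ch^{-\gamma}$ and $V$ has Lipschitz constant at most $Ch^{-\gamma}\norm{\nabla u_{s+h}}_\infty$. Choosing $h=\epsilon(t-s)$ with $\epsilon\le\frac12$ gives $\norm u_t\le C\epsilon^{-\gamma}+C\epsilon^{1-q}\norm u_t$. The first bound follows by taking $\epsilon$ small.

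If $\theta$ and $\tilde\theta$ are the frozen curves from $x$ and $x'$, then $|\theta-\tilde\theta|'\le M|\theta-\tilde\theta|^\beta$ a.e. Hence $|\theta_{s+h}-\tilde\theta_{s+h}|\le C(|x-x'|+h^{1/(1-\beta)})$. The second bound follows from \eqref{grad}, because $1/(1-\beta)-\gamma\ge1-q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connection}]
For $\beta>0$, weak existence was recalled in Section \ref{pre}. For $\beta=0$ we have $\gamma<1$. Choose $p$ with $\gamma(1+N/p)<1$. Since $\norm{p_h}_{L^{p'}}+h^\gamma\norm{\nabla p_h}_{L^{p'}}\le Ch^{-\gamma N/p}$, formula \eqref{D} bounds the densities of the approximating solutions at time $r$ in $L^{p'}$ by $C(r-s)^{-\gamma N/p}$. Weak existence follows again.

Consider a sequence of solutions of \eqref{mild} satisfying \eqref{adm}, whose data $B_0^n$ and $\phi^n$ are bounded in $\cC^\beta_T$ and $L^\infty$ and converge a.e. By \eqref{short}, these solutions are equicontinuous on compact subsets of $[0,t)\times\R^N$. A subsequence therefore converges, and by \eqref{adm} so do the gradients. By Lemma \ref{integrand} and dominated convergence, the limit satisfies \eqref{adm} and solves \eqref{mild} with the limiting data.

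Apply this to mollifications of $B_0$ and to a fixed $\phi\in C_b^2$ with $|\phi|\le1$. By Lemmas \ref{smooth} and \ref{verif}, the resulting solution equals $\E\phi(X_t)$ for every weak solution. Thus the one--dimensional marginals are unique for every $(s,x)$, and uniqueness in law follows from \cite[Theorem 4.4.2]{EK}.

By the same compactness, the set of $\phi$ with $|\phi|\le1$ for which $P_{\cdot,t}\phi$ satisfies \eqref{mild} and \eqref{adm} is closed under pointwise limits. It therefore contains every Borel $\phi$ with $|\phi|\le1$. Finally, the difference of two solutions in $\Lambda_t$ solves \eqref{mild} with $\phi=0$, and vanishes by Lemma \ref{verif}.
\end{proof}

\section{Loss of uniqueness on the critical line}\label{loss}
\begin{theorem}\label{counter}
Let $\alpha\in(0,\frac12]$, $\beta=1-2\alpha$ and $N\ge1$. There are $t_*\in(0,T]$ and $B_0\in\cC^\beta_T$ with the following property. For $s=0$ and every $x$ with $|x|\le1$ (every $x\in\R^N$ if $A=0$), the SDE \eqref{sde} has two strong solutions $\overline X,\underline X$ whose first coordinates satisfy
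\[
\PP\Big(\overline X{}^1_{t_*}\ge x_1+\tfrac12,\ \ \underline X^1_{t_*}\le x_1-\tfrac12\Big)\ge\tfrac9{10}.
\]
In particular, their laws differ. If $N\ge2$, then $B_0$ can be chosen independent of time.
\end{theorem}

The drift is built from a function $b(y,x)$ of two real variables. The variable $y$ is a clock, given either by time or by a second coordinate. Fix
\[
K=26,\quad J=20000,\quad\kappa=\tfrac14J^{-\gamma},\quad\delta=\frac{\kappa}{20K},\qquad
\tau_n=J^{-n},\quad\ell_n=J^{-\gamma n},\quad v_n=\frac{\ell_n}{\tau_n}=\ell_n^\beta .
\]
Since $\gamma\ge1$, we have $\ell_n\le\tau_n$ and $v_{n+1}\le v_n$. Also $\ell_{n+1}=4\kappa\ell_n$.

The \emph{cells} of level $n$ are the intervals $C_{n,j}=[j\tau_n/K,(j+1)\tau_n/K)$, $j\in\mathbb Z$. Put $U_0=\R$, and let $U_{n+1}$ be the union of the cells $C_{n,j}\subset U_n$ with $j$ odd. Each cell is a union of $J$ cells of the next level, half of which are odd. Hence $U_\infty=\bigcap_nU_n$ is Lebesgue negligible, and every other point lies in exactly one even cell $C_{n,2i}\subset U_n$.

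On $[0,1]$, let $\psi(r)=\min\{1,4r,4(1-r)\}$ and $h(r)=\min\{1,r/\kappa,(1-r)/\kappa\}$. Extend $h$ to $\R$ by $h(r+1)=-h(r)$; then $h$ is odd. Define $b=0$ on $U_\infty\times\R$, and
\begin{equation}\label{b}
b(y,x)=4Kv_n\,\psi\Big(\frac{Ky}{\tau_n}-2i\Big)\,h\Big(\frac x{\ell_n}-i\Big),\qquad y\in C_{n,2i}\subset U_n .
\end{equation}
During the cell $C_{n,2i}$ this field pushes away from $(i+2\mathbb Z)\ell_n$ and towards $(i+1+2\mathbb Z)\ell_n$. It has no preferred direction: $b(y,-x)=-b(y,x)$.

The function $b$ is continuous in $x$, and $|b|\le4K$. Moreover $b\in\cC^\beta(\R^2)$. Indeed, each piece in \eqref{b}, extended by zero, is bounded by $4K\ell_n^\beta$ and has Lipschitz constant at most $C\ell_n^{\beta-1}$. Its $\beta$--seminorm is thus bounded independently of $n$ and $i$. At most one piece is nonzero at any point, so $[b]_\beta$ is at most twice this bound.

\subsection{Deterministic noise}
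Let $z,\zeta\colon[0,1]\to\R$ be c\`adl\`ag and vanish at $0$, and put $y(t)=y_0+t+\zeta(t)$. The \emph{windows} of level $n$ are the intervals $[k\tau_n,(k+1)\tau_n]\subset[0,1]$. Each window has $J$ \emph{children} of level $n+1$.

Fix $m\in\mathbb N$. All windows of level $m$ are called $m$--\emph{good}. A window of level $n<m$ is $m$--good if
\begin{itemize}
\item[(a)] the oscillations of $z$ and $\zeta$ on it are smaller than $\delta\ell_n$, and
\item[(b)] at most one of its children is not $m$--good.
\end{itemize}
We insert a positive bias at level $m$, by setting $b_m=v_m$ on $U_m\times\R$ and $b_m=b$ elsewhere. This field is Lipschitz in $x$ uniformly in $y$, and $|b_m|\le4Kv_n$ on $U_n\times\R$ for $n\le m$. Let $x(\cdot)$ solve
\begin{equation}\label{seed}
x(t)=x_0+\int_0^tb_m(y(r),x(r))\,dr+z(t),\quad t\in[0,1].
\end{equation}
The next lemma shows that the bias survives at all larger scales.

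\begin{lemma}\label{ratchet}
If $I$ is an $m$--good window of level $n\le m$ and $y(I)\subset U_n$, then $\int_Ib_m(y(r),x(r))\,dr\ge\ell_n$.
\end{lemma}
\begin{proof}
For $n=m$ the integral equals $v_m\tau_m=\ell_m$. Let $n<m$, and assume the claim at level $n+1$. We call the integral of $b_m(y,x)$ over a set of times its \emph{gain}.

Let $t_0=\min I$ and $\bar y(t)=y(t_0)+t-t_0$. By (a), $|y-\bar y|<\delta\tau_n$ on $I$. The interval $\bar y(I)$ has the length of $26$ cells. Hence it contains $12$ consecutive pairs $C_{n,2i-1},C_{n,2i}$, with $i=i_0,\dots,i_0+11$. For each of these cells, let $I_j$ be the closed time interval during which $\bar y$ crosses $C_{n,j}$. The \emph{core} of $I_j$ is obtained by removing a piece of length $\delta\tau_n$ from each end. On the core, $y\in C_{n,j}$, and in particular $C_{n,j}\subset U_n$. The gain of a removed piece is at least $-4K\delta\ell_n$.

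\emph{Odd cells.} On the core of $I_{2i-1}$ we have $y\in U_{n+1}$. This core has length at least $\tau_n/(2K)$, so it contains at least $J/(2K)-2$ children of $I$. All but at most one of them are $m$--good, and each good one has gain at least $\ell_{n+1}$ by induction. The rest of the core has length at most $3\tau_{n+1}$. The gain of the core is therefore at least
\begin{equation}\label{odd}
\Big(\frac J{2K}-3-12K\Big)\ell_{n+1}\ge\ell_{n+1}=4\kappa\ell_n .
\end{equation}

\emph{Even cells.} Let $k\equiv i\pmod2$, and suppose that $x\ge(k-2\kappa)\ell_n$ at the beginning of $I_{2i-1}$. We claim that $x\ge(k+1-2\kappa)\ell_n$ at the end of $I_{2i}$.

Let $t_1$ be the beginning of the core of $I_{2i}$. By \eqref{odd} and (a),
\[
x(t_1)/\ell_n\ge k+2\kappa-12K\delta-\delta>k+\kappa+\delta .
\]
The function $\xi(t)=(x(t)-z(t)+z(t_1))/\ell_n$ is absolutely continuous and stays within $\delta$ of $x(t)/\ell_n$. On the core, whenever $\xi\in[k+\kappa+\delta,k+1-\kappa-\delta]$, the factor $h$ in \eqref{b} equals $1$, and so
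\[
\xi'=4K\tau_n^{-1}\psi(Ky/\tau_n-2i)\ge0 .
\]
Thus $\min\{\xi,k+1-\kappa-\delta\}$ is nondecreasing on the core. The factor $\psi$ equals $1$ for a time at least $(\frac12-2K\delta)\tau_n/K\ge\tau_n/(4K)$. Hence $\xi\ge k+1-\kappa-\delta$ at the end of the core. At the end of $I_{2i}$ we get $x/\ell_n\ge k+1-\kappa-2\delta-4K\delta\ge k+1-2\kappa$, which proves the claim.

\emph{Conclusion.} Take the largest $k\equiv i_0\pmod 2$ such that $x\ge(k-2\kappa)\ell_n$ at the beginning of $I_{2i_0-1}$, and apply the claim $12$ times. During the $12$ pairs $x$ increases by at least $10\ell_n$. By (a), their gain is at least $9\ell_n$. The rest of $I$ has length $2\tau_n/K$, so its gain is at least $-8\ell_n$.
\end{proof}

\subsection{Random noise}
Given $t_*\in(0,T]$, put $z(t)=\Xi^1_{t_*t}$. In the time--dependent case take $\zeta=0$ and $y_0=0$. In the autonomous case, where $N\ge2$, take $\zeta(t)=\Xi^2_{t_*t}$ and $y_0=x_2$.

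\begin{lemma}\label{perc}
If $t_*$ is small enough, then the event $G$ that $[0,1]$ is $m$--good for every $m$ has probability at least $1-J^{-2}$.
\end{lemma}
\begin{proof}
Since $\ell_n=\tau_n^\gamma$, by self--similarity the probability $\epsilon$ that (a) fails is the same for all windows of all levels. It tends to $0$ with $t_*$, so we may assume $\epsilon\le1/(2J^2)$.

Let $\pi_n$ be the probability that a given window of level $n$ is not $m$--good. Different children depend on independent increments. Hence $\pi_m=0$ and $\pi_n\le\epsilon+\binom J2\pi_{n+1}^2$. By downward induction, $\pi_n\le2\epsilon$ for all $n\le m$. The event that $[0,1]$ is $m$--good decreases with $m$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $t_*$ be as in Lemma \ref{perc}, and let $\chi(r)=\max\{-200,\min\{r,200\}\}$. In the two cases we define, respectively,
\begin{align*}
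B_0(t,x)&=\big(t_*^{-1}b(t/t_*,x_1)+\lambda_1\chi(x_1)\big)e_1,\\
B_0(x)&=\big(t_*^{-1}b(x_2,x_1)+\lambda_1\chi(x_1)\big)e_1+\big(t_*^{-1}+\lambda_2\chi(x_2)\big)e_2 .
\end{align*}
Both fields are in $\cC^\beta_T$. The terms with $\chi$ cancel the linear drift on $[-200,200]$.

The coordinates $X^k$ with $k\ge2$ solve Lipschitz equations and are uniquely determined. For each $\omega$, the equation for $X^1-\Xi^1$ is then a scalar ODE. Its right--hand side is Borel in time, continuous in the unknown, and of linear growth. It therefore has a greatest and a least solution. These are adapted, being monotone limits of the solutions of the equations obtained by Lipschitz sup-- and inf--convolution of the right--hand side. They define the strong solutions $\overline X$ and $\underline X$.

For a.e.\ $\omega$, the set $\{t:y(t)\in U_\infty\}$ is negligible. This is clear if $\zeta=0$. Otherwise it follows from Fubini's theorem, because $\zeta(t)$ has a density for $t>0$. Fix such an $\omega\in G$. In the autonomous case $X^2_{t_*t}=y(t)$ for $t\le1$, because $|y|\le3$ or $A=0$.

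Let $x^m$ solve \eqref{seed} with $x_0=x_1$. Lemma \ref{ratchet} with $n=0$ gives $x^m(1)\ge x_1+1-\delta$. The functions $x^m-z$ are $4K$--Lipschitz, so a subsequence of $x^m$ converges uniformly to some $x^\infty$. If $y(t)\notin U_\infty$, then $b_m(y(t),\cdot)=b(y(t),\cdot)$ for all large $m$. By dominated convergence, $x^\infty$ solves \eqref{seed} with $b$ in place of $b_m$.

Since $|x^\infty-x_1|\le4K+1=105$, the path $t\mapsto x^\infty(t/t_*)$ solves the equation for $X^1$ on $[0,t_*]$. Hence $\overline X{}^1_{t_*}\ge x^\infty(1)\ge x_1+\frac12$.

Finally, $b$ is odd in $x$, and $G$ is unchanged when $z$ is replaced by $-z$. The same argument applied to $(-x_1,-z)$ gives $\underline X^1_{t_*}\le x_1-\frac12$.
\end{proof}

\begin{rem}
The mild equation itself breaks down. Take the time--dependent field above, $t=t_*$ and $\phi(x)=\tanh x_1$. Then \eqref{mild} has no solution $u\in\Lambda_t$ with bounded gradient. Indeed, for such a solution the proof of \eqref{ident} only needs the continuity of $B_0(r,\cdot)$, and $u_{t'}\to\phi$ follows directly from \eqref{mild}. We would obtain $\E\phi(\overline X_{t_*})=\E\phi(\underline X_{t_*})$. This is impossible, since $\overline X{}^1_{t_*}\ge\underline X^1_{t_*}$ with strict inequality on $G$.
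\end{rem}

\section{Autonomous equations in dimension one}\label{one}
\begin{theorem}\label{oned}
Let $N=1$ and $\alpha\in(0,\frac12]$, and let $B_0\in\cC^{1-2\alpha}$ be independent of time. For every $(s,x)$, the SDE \eqref{sde} has a pathwise unique strong solution. In particular, it is well posed in law.
\end{theorem}

Put $a=2\alpha\le1$. Until the last step of the proof we consider
\begin{equation}\label{sde1}
dX_t=b(X_t)\,dt+d\Xi_t,\quad t\ge0,\qquad X_0=x_0,
\end{equation}
for an arbitrary $b\in\cC^{1-a}$. After a linear change of time, $\Xi$ has L\'evy density $a|z|^{-1-a}$. Integrating by parts, its generator is $\cL u=\cK u'$, where
\[
\cK w(x)=\mathrm{p.v.}\int k(y-x)w(y)\,dy,\qquad k(z)=\mathrm{sgn}(z)|z|^{-a}.
\]
Fix $\phi=\tanh$. For $c\in C_b^\infty$, let $u^c(x)=\E\int_0^\infty e^{-t}\phi(Y^x_t)\,dt$, where $dY=c(Y)dt+d\Xi$ and $Y_0^x=x$.

\begin{lemma}\label{res}
(i) The function $u^c$ is nondecreasing, belongs to $C_b^2$ and satisfies $|u^c|\le1$. Its derivative $w$ solves $\cK w+cw=u^c-\phi$.

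(ii) Let $c_j\in C_b^\infty$ satisfy $|c_j|\le\norm b_\infty$. If $a<1$, assume also that $c_j\to b$ locally uniformly. Then a subsequence of $u^{c_j}$ converges locally uniformly.
\end{lemma}

The proof is postponed to \ref{app}. The key estimate is the following one. Its constant does not involve the drift $c$.

\begin{lemma}\label{product}
Let $m,w\in L^1\cap C_b^1$ be nonnegative, with $\norm m_{L^1},\norm w_{L^1}\le2$. Suppose that for some real function $c$
\[
\cK m-cm=h,\qquad\cK w+cw=g,
\]
where $g,h\in C_b^1$, $|g|,|h|\le D$ and $g',h'\ge-D$. Then, for a.e.\ $x$,
\[
(1-a)\iint\frac{m(y)w(z)}{(|y-x|+|z-x|)^{2a}}\,dy\,dz\le D^2+8D\quad\text{if }a<1,\qquad
\pi^2m(x)w(x)\le D^2+8D\quad\text{if }a=1 .
\]
\end{lemma}
\begin{proof}
Put $S=\cK m\,\cK w-\cK(m\cK w+w\cK m)$. The two equations give
\[
m\cK w+w\cK m=gm+hw,\qquad\cK m\,\cK w=-c^2mw+g\cK m+h\cK w-gh .
\]
Therefore
\[
S\le D^2+\big[g\cK m-\cK(gm)\big]+\big[h\cK w-\cK(hw)\big].
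\]
The first bracket equals $\int k(y-x)(g(x)-g(y))m(y)\,dy$. By the assumptions on $g$,
\[
k(y-x)(g(x)-g(y))\le D|y-x|^{-a}\min\{|y-x|,2\}\le2D .
\]
The second bracket is treated in the same way. Hence $S\le D^2+8D$.

If $a=1$, then $\cK=-\pi H$, where $H$ is the Hilbert transform. Cotlar's identity \cite{Co}, namely $Hm\,Hw-H(mHw+wHm)=mw$, gives $S=\pi^2mw$.

If $a<1$, all the integrals converge absolutely, and
\[
S(x)=\iint\big[k(y-x)k(z-x)+k(x-y)k(z-y)+k(x-z)k(y-z)\big]m(y)w(z)\,dy\,dz .
\]
The bracket is symmetric in $x,y,z$ and invariant under reflection. Let $d_1\le d_2$ be the two gaps between consecutive points. As in \cite{Pr}, the bracket equals
\[
\frac{d_1^a+d_2^a-(d_1+d_2)^a}{(d_1d_2(d_1+d_2))^a}\ge\frac{1-a}{(d_1+d_2)^{2a}},
\]
because $(d_1+d_2)^a-d_2^a\le ad_1d_2^{a-1}\le ad_1^a$. Since $d_1+d_2\le|y-x|+|z-x|$, the proof is complete.
\end{proof}

We apply this bound to regularized resolvent measures. Let $\eta(x)=1/(\pi\cosh x)$ and $\eta_r=r^{-1}\eta(\cdot/r)$. The kernel $\eta$ is a probability density with $|\eta^{(j)}|\le C_j\eta$ and $\eta(x+y)\le e^{|y|}\eta(x)$.

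Suppose that $\mu,\nu$ are nonzero finite positive measures such that
\begin{equation}\label{fwd}
\int(\psi-\cL\psi-b\psi')\,d\mu=\int\psi\,d\nu,\quad\psi\in C_b^2 .
\end{equation}
They have the same mass. Define
\begin{equation}\label{reg}
m=\eta_r*\mu,\qquad c=\frac{\eta_r*(b\mu)}{m}.
\end{equation}
Then $c\in C_b^\infty$ and $|c|\le\norm b_\infty$. Taking $\psi=\eta_r(x-\cdot)$ in \eqref{fwd} gives $(\cK m-cm)'=m-\eta_r*\nu$. Since $\cK m$ and $m$ vanish at infinity,
\begin{equation}\label{fwd2}
\cK m-cm=h,\qquad h(x)=\int_{-\infty}^x(m-\eta_r*\nu)\,dy .
\end{equation}
The measure $\mu$ has full support. Otherwise a nonzero $\psi\ge0$ supported in a $\mu$--negligible interval would make the left side of \eqref{fwd} negative. Consequently, if $b$ is continuous, then $c\to b$ locally uniformly as $r\to0$. Indeed, for $x$ in a compact set, the relative weight of $\{y:|y-x|>2\epsilon\}$ in the average $c(x)$ is $O(e^{-\epsilon/r})$.

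\begin{lemma}\label{comm}
Let $(\mu^i,\nu^i)$, $i=1,2$, satisfy \eqref{fwd}, where each $\nu^i$ has a bounded density and mass at most $1$. Define $m$ and $c=c_r$ by \eqref{reg} with $\mu=\mu^1+\mu^2$. Then
\[
\lim_{r\to0}\Big[\int\eta_r*\phi\;d(\mu^1-\mu^2)-\int\eta_r*u^{c_r}\,d(\nu^1-\nu^2)\Big]=0 .
\]
\end{lemma}
\begin{proof}
In this proof, constants may depend on the bound for the densities, but not on $r$. Write $\mu^1-\mu^2=\sigma\mu$ with $|\sigma|\le1$, and put $w=(u^c)'$. Subtract the two equations \eqref{fwd} with $\psi=\eta_r*u^c$, and use $u^c-\cL u^c=\phi+cw$. The expression in brackets becomes $\int w\,\Gamma\,dx$, where
\[
\Gamma(x)=\int\eta_r(x-y)\big(b(y)-c(x)\big)\sigma(y)\,\mu(dy).
\]
For a bounded Borel $\varphi$, put $V_\varphi(x)=\min_{l\in\R}\int\eta_r(x-y)(\varphi(y)-l)^2\mu(dy)$. For $\varphi=b$ the minimizer is $c(x)$. Also, $\Gamma(x)$ does not change if a constant is subtracted from $\sigma$. Hence $|\Gamma|\le\sqrt{V_bV_\sigma}$.

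The functions $m$ and $V_\varphi$ vary by a factor at most $e$ over distances at most $r$. With $\bar w(x)=\frac1{2r}\int_{x-r}^{x+r}w$, we obtain
\begin{equation}\label{CS}
\int w|\Gamma|\,dx\le e\int\bar w\sqrt{V_bV_\sigma}\,dx\le e\,\norm{\bar wV_b}_\infty^{1/2}\norm w_{L^1}^{1/2}\norm{V_\sigma}_{L^1}^{1/2}.
\end{equation}
By \eqref{fwd2} and Lemma \ref{res}(i), the pair $m,w$ satisfies the hypotheses of Lemma \ref{product}, with $g=u^c-\phi$ and with $D$ independent of $r$.

We claim that $\bar wV_b\le C$. If $a=1$, then $V_b\le\norm b_\infty^2m$, and $\bar wm\le e\norm{mw}_\infty\le C$. If $a<1$, take $l=b(x)$ to get
\[
V_b(x)\le[b]_{1-a}^2\int\eta_r(x-y)|x-y|^{2-2a}\mu(dy)\le Cr\int\frac{\mu(dy)}{(r+|x-y|)^{2a}}\le Cr\int\frac{m(y)\,dy}{(r+|x-y|)^{2a}} .
\]
Multiply by $\bar w(x)$. The result is at most a constant times the double integral in Lemma \ref{product}, restricted to $|z-x|\le r$. This proves the claim.

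Finally, let $\tilde\sigma$ be bounded and Lipschitz. Choosing $l=\tilde\sigma(x)$ gives
\[
\norm{V_\sigma}_{L^1}\le2\norm{\sigma-\tilde\sigma}^2_{L^2(\mu)}+Cr^2\,\mathrm{Lip}(\tilde\sigma)^2 .
\]
Such functions are dense in $L^2(\mu)$, so $\norm{V_\sigma}_{L^1}\to0$ as $r\to0$. The lemma follows from \eqref{CS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oned}]
\emph{Uniqueness for \eqref{sde1}.} Let $X^1,X^2$ be two weak solutions, and put $F^i=\E\int_0^\infty e^{-t}\phi(X^i_t)\,dt$. Let $\rho_j$ be the first time at which the noise makes a jump of size larger than $1/j$. Define
\[
\nu^i_j(\cdot)=\E\big[e^{-\rho_j}1_{\{X^i_{\rho_j}\in\cdot\}}\big],\qquad\mu^i_j(\cdot)=\E\int_{\rho_j}^\infty e^{-t}1_{\{X^i_t\in\cdot\}}\,dt .
\]
By It\^o's formula, $(\mu^i_j,\nu^i_j)$ satisfies \eqref{fwd}. The jump at $\rho_j$ is independent of $(\rho_j,X^i_{\rho_j-})$ and has a bounded density, so $\nu_j^i$ has a bounded density. As $j\to\infty$ we have $\rho_j\downarrow0$. Hence $\nu^i_j\to\delta_{x_0}$ weakly and $\int\phi\,d\mu_j^i\to F^i$.

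Apply Lemma \ref{comm} for each $j$, with a radius $r_j\le1/j$ chosen small enough. We obtain drifts $c_j$ satisfying the hypotheses of Lemma \ref{res}(ii) and such that
\[
F^1-F^2=\lim_{j\to\infty}\int u^{c_j}\,d\big(\eta_{r_j}*\nu^1_j-\eta_{r_j}*\nu^2_j\big).
\]
Both measures converge weakly to $\delta_{x_0}$, and a subsequence of $u^{c_j}$ converges boundedly and locally uniformly. Therefore $F^1=F^2$.

Now suppose that $X^1$ and $X^2$ are driven by the same noise. Then $X^1-X^2$ is Lipschitz in time, so $X^1\vee X^2$ is also a solution; this observation goes back to \cite{TTW}. The three solutions have the same value of $F$, and $\phi$ is strictly increasing. Thus $X^1=X^1\vee X^2=X^2$.

\emph{Existence for \eqref{sde1}.} For $a<1$ the drift is continuous, and there is nothing to add to Section \ref{pre}. Let $a=1$. Let $\mu$ be the resolvent measure of the solution with a mollified drift. It satisfies \eqref{fwd} for that drift, with $\nu=\delta_{x_0}$. By \eqref{fwd2}, $m=\eta_r*\mu$ satisfies $\pi|Hm|\le\norm b_\infty m+1$.

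We use M.~Riesz's $L\log L$ argument. The function $\Phi=1+m+iHm$ extends to a bounded holomorphic function on the upper half--plane, with $\mathrm{Re}\,\Phi\ge1$ and $|\Phi(i)|\le2$. Poisson's formula at $i$ for $\mathrm{Re}(\Phi\log\Phi)$ gives
\[
\int(1+m)\log(1+m)\frac{dx}{1+x^2}\le C+\frac\pi2\int|Hm|\frac{dx}{1+x^2}\le C',
\]
uniformly in $r$ and in the mollification of $b$. The resolvent measures are thus uniformly absolutely continuous on compact sets, and a weak solution exists. By the Yamada--Watanabe theorem \cite{Kz}, weak existence and pathwise uniqueness give a strong solution and uniqueness in law.

\emph{The linear term.} For each $n$, the drift $B_0(x)-\lambda_1\max\{-n,\min\{x,n\}\}$ belongs to $\cC^{1-a}$. A solution of \eqref{sde}, stopped at time $T$ or on leaving $(-n,n)$, can be continued as a solution of \eqref{sde1} with this drift. The drift of \eqref{sde} has linear growth, so there is no explosion. Letting $n\to\infty$ gives existence and pathwise uniqueness for \eqref{sde}.
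\end{proof}

\begin{corollary}\label{range}
Let $\alpha\in(0,1)$ and $\beta\in[0,1)$.
\begin{itemize}
\item[(i)] In every dimension, the conclusion of Theorem \ref{connection} holds for all $B_0\in\cC^\beta_T$ if and only if $2\alpha+\beta>1$. The same is true of well--posedness in law alone.
\item[(ii)] For $N\ge2$, both equivalences remain true within the class of time--independent fields.
\item[(iii)] For $N=1$ and $A=0$, the SDE is well posed in law for all time--independent $B_0\in\cC^\beta$ if and only if $2\alpha+\beta\ge1$.
\end{itemize}
\end{corollary}
\begin{proof}
Combine Theorems \ref{connection}, \ref{counter} and \ref{oned} with the inclusion $\cC^{1-2\alpha}\subset\cC^\beta$ for $\beta\le1-2\alpha$. Necessity in (iii) is the example of \cite{TTW}: for $0<\beta<1-2\alpha$, the drift $\mathrm{sgn}(x)\min\{|x|^\beta,1\}$ admits solutions from $0$ with different laws.
\end{proof}

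\appendix
\section{Proof of Lemma \ref{res}}\label{app}
(i) The flow $Y^x$ preserves order, so $u=u^c$ is nondecreasing, and clearly $|u|\le1$. Remove from the L\'evy measure a symmetric part with a smooth, compactly supported density $n$. Its mass $\Theta$ can be made arbitrarily large. Let $\tilde Y^x$ be the flow driven by the remaining noise. Conditioning on the first removed jump gives
\[
u(x)=\E\int_0^\infty e^{-(1+\Theta)t}(\phi+n*u)(\tilde Y^x_t)\,dt .
\]
Here $\phi+n*u\in C_b^\infty$. The first two derivatives of $\tilde Y^x_t$ in $x$ are bounded by $Ce^{Ct}$, with $C$ depending only on $c$. Taking $\Theta>2C$ shows that $u\in C_b^2$. The Markov property and It\^o's formula then give $u-\cL u-cu'=\phi$.

(ii) By Helly's theorem, a subsequence of $u_j=u^{c_j}$ converges pointwise to a nondecreasing function $u$, and $u_j'\,dx\to du$ vaguely. It suffices to show that $u$ is continuous at an arbitrary point, which we take to be $0$. For $\psi\in C_c^\infty$, part (i) gives
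\begin{equation}\label{test}
\Big|\int u_j\cL\psi\,dx+\int\psi\,c_ju_j'\,dx\Big|\le2\norm\psi_{L^1}.
\end{equation}
We use this with $\psi_\epsilon=\psi(\cdot/\epsilon)$, for which $\cL\psi_\epsilon=\epsilon^{-a}(\cL\psi)(\cdot/\epsilon)$.

Suppose first that $a<1$ and $b(0)\ne0$. Take $\psi(0)=1$ and let $j\to\infty$. We get $|\int\psi_\epsilon\,b\,du|\le C\epsilon^{1-a}$. Letting $\epsilon\to0$ shows that $b(0)(u(0+)-u(0-))=0$.

In the remaining cases, $\limsup_j\sup_{[\epsilon,2\epsilon]}|c_j|\le C\epsilon^{1-a}$. Take a nonzero $\psi\ge0$ supported in $(1,2)$. Let $j\to\infty$ in \eqref{test} and divide by $\epsilon^{1-a}$. We obtain
\[
\Big|\int u(\epsilon x)\cL\psi(x)\,dx\Big|\le C\epsilon^a+C\big(u(2\epsilon)-u(\epsilon)\big)\longrightarrow0\quad\text{as }\epsilon\to0 .
\]
Since $\int\cL\psi\,dx=0$, the left side tends to $(u(0+)-u(0-))\int_{-\infty}^0\cL\psi\,dx$. The last integral is positive, because $\cL\psi>0$ outside the support of $\psi$. Hence $u(0+)=u(0-)$. \qed

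\end{document}
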